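\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=22truemm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\scrO}{\mathscr{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Car}{\mathcal{C}}
\newcommand{\Def}{\overset{\mathrm{def}}{=}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\av}{\mathrm{av}}
\DeclareMathOperator{\Avr}{Avr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}
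\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\dv}{div}

\title[The limit of $p$-averages]{The limit of $p$-averages of pointed stable curves\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The limit of $p$-averages of a pointed stable curve in characteristic $p>0$ measures the growth of the $p$-rank in its abelian admissible coverings. Tamagawa and Yang computed it under hypotheses on the dual graph or on the moduli of the components. We prove that the limit exists, and is an integer, for every pointed stable curve. We also determine the contribution of every rational component over $\overline{\F}_p$. It follows that, in every positive characteristic, the limit is not a function of the topological type of the curve.
\end{abstract}

\maketitle

\section{Introduction}

Let $X^{\bullet}$ be a pointed stable curve over an algebraically closed field $k$ of characteristic $p>0$, and let $\Pi$ be its \textit{admissible fundamental group}. For an integer $N$ prime to $p$, let $K_N$ be the kernel of $\Pi\twoheadrightarrow\Pi^{\ab}/N$. The \textit{$p$-averages} of $X^\bullet$ and their limit are
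\[
\gamma^{\av}_N\Def\frac{\dim_{\F_p}\Hom(K_N,\F_p)}{\#(\Pi^{\ab}/N)},\qquad
\Avr_p(X^\bullet)\Def\lim_{t\to\infty}\gamma^{\av}_{p^t-1}.
\]
The limit, when it exists, depends only on the profinite group $\Pi$.

For a smooth curve of genus $g$ with $n$ marked points, the limit is $g-1$ if $n\le 1$ and $g$ if $n\ge 2$. This theorem of Tamagawa \cite[\S4]{Ta03}, which extends work of Raynaud \cite{Ra82}, is the main step in recovering $(g,n)$ from the tame fundamental group. Tamagawa \cite{Ta04} later computed the limit for stable curves whose compactified dual graph is $2$-connected, and applied it to resolution of nonsingularities. Yang \cite{Ya20} gave upper and lower bounds for arbitrary curves. He also computed the limit under a more general hypothesis on the graph, and for curves whose components are generic. In all these cases the value depends only on the topological type, that is, on the dual semi-graph and the genera of the components. As far as we know, it has remained open whether the limit exists in general, and whether it is always a topological invariant. We will answer both questions.

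Let $\Gamma^+$ be the dual graph of the curve, enlarged, if there are marked points, by one extra vertex and by one edge to that vertex for each marked point. For an irreducible component $v$, let $C_v$ be its normalization and $g_v$ the genus of $C_v$. The points of $C_v$ lying over nodes and marked points are the half-edges of $\Gamma^+$ at $v$. Group them according to the connected component of $|\Gamma^+|\setminus\{v\}$ into which they lead. The classes with at least two elements will be called the \textit{blocks} of $v$, and their number will be denoted by $c_v$.

Now let $C$ be any proper smooth connected curve of genus $g$ with disjoint finite subsets $B_1,\dots,B_c$, each having at least two elements. A pair $(f,D)$ is \textit{balanced} if $f\ge1$ and $D$ is an effective divisor supported on $\bigcup_jB_j$ which has degree $p^f-1$ on each $B_j$. For $c\ge1$ we set
\begin{equation}\label{eq:rho}
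\rho\Def\min_{(f,D)\text{ balanced}}\ \max_{L\in\Pic^{-c}(C)}\ \rk\Bigl(H^1(C,L)\to H^1\bigl(C,L^{p^f}(D)\bigr)\Bigr),
\end{equation}
where the map is induced by raising local sections to the $p^f$-th power. Both spaces have dimension $g+c-1$, so $\rho\le g+c-1$. For $c=0$ we set $\rho\Def g-1$. We write $\rho_v$ for the integer attached to $C_v$ and its blocks. Our first main result is the following.

\begin{thm}(cf.\ \S\ref{sec:exist})\label{thm:main1}
For every pointed stable curve $X^\bullet$ over $k$, the limit of $p$-averages exists and is an integer. More precisely,
\[
\Avr_p(X^\bullet)=\beta+\sum_v\rho_v,
\]
where $\beta$ is the number of nodes whose edge is a bridge of $\Gamma^+$.
\end{thm}

If the points of the blocks are generic, then $\rho=g+c-1$ (cf.\ Proposition \ref{prop:generic}). Our second main result computes $\rho$ for rational components over $\overline{\F}_p$, where the answer is very different.

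\begin{thm}(cf.\ \S\ref{sec:Fpbar})\label{thm:main2}
Suppose that $k=\overline{\F}_p$, $C=\PP^1$ and $c\ge2$. If every block has two elements and the $p^c$ matrices \eqref{eq:matrices} are invertible, then $\rho=c-1$. In all other cases $\rho=0$.
\end{thm}

\begin{cor}(cf.\ \S\ref{sec:ex})\label{cor:main}
Let $X^\bullet$ be a pointed stable curve over $\overline{\F}_p$. Suppose that some rational component has at least two blocks, one of which has at least three elements. Then
\[
\Avr_p(X^\bullet)<\beta+\sum_v(g_v+c_v-1).
\]
The right hand side is the limit of $p$-averages of a curve of the same topological type over a larger field.
\end{cor}

For instance, a nodal cubic with three marked points has $\Avr_p=1$ if the points are generic, and $\Avr_p=0$ whenever it is defined over $\overline{\F}_p$.

Let us outline the proofs. Theorem \ref{thm:main1} reduces to a statement about the generalized Hasse--Witt invariants $\gamma(\chi)$ of a single component (cf.\ \S\ref{sec:HW}). Let $H_N$ be the group of $\mu_N(k)$-valued characters of the tame fundamental group of $C\setminus\bigcup_jB_j$ whose residues add up to zero on each block.

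\begin{thm}(cf.\ \S\ref{sec:exist})\label{thm:key}
Suppose that $(g,c)\ne(0,0)$. Then the proportion of $\chi\in H_{p^t-1}$ with $\gamma(\chi)=\rho$ tends to $1$ as $t\to\infty$.
\end{thm}

The invariant $\gamma(\chi)$ is the stable rank of a product of $t$ twisted Frobenius maps. For most $\chi$, an initial segment of this product of bounded length $e$ already has rank at most $\rho$. The stable rank is then controlled by a single product of length $t+e$. The degeneracy locus of that product in the Jacobian has degree $O(p^t)$, which is too small to contain a positive proportion of the $(p^t-1)$-torsion points. For Theorem \ref{thm:main2}, we write the transposed maps as operators on residues of differential forms. Over $\overline{\F}_p$ these operators form a finite monoid, and we show that it contains a special linear group. One singular element therefore forces it to contain zero.

\begin{rem}
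\begin{enumerate}
\item Counting torsion points on a divisor by intersection theory is Raynaud's method \cite[\S4.3]{Ra82}. Its use for ramified characters of order dividing $p^t-1$, together with the statistics of base $p$ digits, is due to Tamagawa \cite{Ta03}. These works, and Yang's, rely on the existence of a theta divisor, that is, on the generic bijectivity of a map as in \eqref{eq:rho}. This can fail for $c\ge2$. The new point in Theorem \ref{thm:key} is to use a segment of minimal rank instead.

\item The bound on $\gamma(\chi)$ by the dimensions along a Frobenius orbit, and its sharpness for generic branch points, were studied by Bouw \cite{Bo01}; see also \cite{Ya21}\cite{Bl26}. Proposition \ref{prop:generic} is a variant of Yang's theorem on generic components, included for comparison. The dependence of individual invariants $\gamma(\chi)$ on the branch points in genus zero is exploited in \cite[\S5]{Ta03}.

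\item Theorems \ref{thm:main1} and \ref{thm:main2} give a finite formula for $\Avr_p$ of every curve over $\overline{\F}_p$ with rational components. For a component with $g\ge1$ and $c\ge2$, we do not have a closed form for the minimum \eqref{eq:rho}. Example \ref{ex:genus} shows that it can be smaller than $g+c-1$ in that case too.
\end{enumerate}
\end{rem}

The paper is arranged as follows. In \S\ref{sec:pre}, we recall the generalized Hasse--Witt invariants and express the $p$-averages through them. In \S\ref{sec:limit}, we prove Theorems \ref{thm:key} and \ref{thm:main1}. In \S\ref{sec:value}, we prove Theorem \ref{thm:main2} and Corollary \ref{cor:main}, and give examples.

\section{Preliminaries}\label{sec:pre}

Throughout, $N=p^t-1$. As $k$ is perfect, kernels and images of $p^f$-linear maps of $k$-vector spaces are subspaces, and ranks behave as they do for linear maps. The \textit{stable rank} of a semilinear endomorphism $\varphi$ is the rank of $\varphi^n$ for large $n$.

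\subsection{Generalized Hasse--Witt invariants}\label{sec:HW}

We refer to \cite[\S3]{Ta03} for the following facts. Let $C$ be a proper smooth connected curve of genus $g$ with Jacobian $J$, and let $S\subset C(k)$ be finite. By Kummer theory, the characters $\chi\colon\pi_1^{\mathrm t}(C\setminus S)\to\mu_N(k)$ correspond to the pairs $(L,D)$ with
\[
D=\sum_{x\in S}d_xx,\quad 0\le d_x<N,\qquad L\in\Pic(C),\quad L^N(D)\simeq\scrO_C.
\]
The class of $d_x$ in $\Z/N$ is the \textit{residue} of $\chi$ at $x$. It describes the restriction of $\chi$ to the inertia group. A system of residues occurs if and only if its sum is zero, and the corresponding bundles $L$ then form a coset of $J[N]$.

The $p^t$-th power map $L\to L^{p^t}(D)\simeq L$ induces a $p^t$-linear endomorphism $\varphi_\chi$ of $H^1(C,L)$. Its stable rank is the \textit{generalized Hasse--Witt invariant} $\gamma(\chi)$. Note that $0\le\gamma(\chi)\le g+\#S$. If $H$ is a group of such characters, then the bundles $L$ are the eigensheaves of the associated connected abelian covering of $C$. Hence that covering has $p$-rank $\sum_{\chi\in H}\gamma(\chi)$.

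We will use two results of Raynaud. In both, $g\ge1$.

\begin{thm}(cf.\ \cite[Th\'eor\`eme 4.1.1]{Ra82})\label{thm:Raynaud}
For all $M$ in a dense open subset of $J$, the Frobenius map $H^1(C,M)\to H^1(C,M^p)$ is bijective.
\end{thm}

\begin{lem}(cf.\ \cite[\S4.3]{Ra82})\label{lem:torsion}
Let $\Theta$ be a theta divisor and $Z$ an effective divisor on $J$. Then
\[
\#(Z\cap J[N])\le 3^{g-1}N^{2g-2}\,(Z\cdot\Theta^{g-1}).
\]
\end{lem}

\begin{proof}
This is clear for $g=1$. For $g\ge2$, let $Y$ be the intersection of $g-1$ general members of the very ample system $|3\Theta|$ passing through $0$. Then $Y$ is a curve meeting $[N](Z)$ in a finite set. Hence $[N]^{-1}Y\cap Z$ is finite, and it contains $Z\cap J[N]$. Its cardinality is at most $(Z\cdot(3N^2\Theta)^{g-1})$.
\end{proof}

\subsection{Abelian admissible coverings}

Let $X^\bullet$ be a pointed stable curve, and let $S_v\subset C_v$ be the set of points over nodes and marked points. A character $\Pi\to\mu_N(k)$ restricts to a character $\chi_v$ of each $\pi_1^{\mathrm t}(C_v\setminus S_v)$. By the definition of admissible coverings, the families $(\chi_v)$ so obtained are exactly those whose residues at the two branches of each node are opposite. We write $H_N(v)$ for the group $H_N$ attached to $C_v$ and its blocks.

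\begin{prop}\label{prop:reduction}
Let $\delta$ be the number of nodes of $X^\bullet$. Then
\[
\gamma^{\av}_N=\frac1{\#(\Pi^{\ab}/N)}+\beta+\frac{\delta-\beta}{N}
+\sum_v\frac{1}{\#H_N(v)}\Bigl(-1+\sum_{\chi\in H_N(v)}\gamma(\chi)\Bigr).
\]
\end{prop}

\begin{proof}
By the above description, the systems of residues of characters of $\Pi$ are exactly the $1$-cycles on $\Gamma^+$ with coefficients in $\Z/N$. The values of a cycle on the half-edges at $v$ leading into one component of $|\Gamma^+|\setminus\{v\}$ add up to zero. Conversely, any two of these half-edges lie on a closed path passing through $v$ only once. Thus there are no other conditions on the residues at $v$. Moreover, an unramified character of $C_v$ extends by the trivial character on the other components. It follows that the image of $\chi\mapsto\chi_v$ is $H_N(v)$. Similarly, the residue at a node is always zero if its edge is a bridge, and is arbitrary otherwise.

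Put $A\Def\Pi^{\ab}/N$, and let $Y$ be the nodal curve underlying the covering associated with $K_N$. By duality, the decomposition group of $v$ in $A$ has order $\#H_N(v)$, and the inertia group of a node has order $1$ or $N$ according as its edge is a bridge or not. Hence $Y$ has $\#A\cdot(\beta+(\delta-\beta)/N)$ nodes. It has $\#A/\#H_N(v)$ components over $v$, and the normalization of each has $p$-rank $\sum_{\chi\in H_N(v)}\gamma(\chi)$.

Admissible Galois coverings of degree $p$ are \'etale, so $\Hom(K_N,\F_p)=H^1_{\text{\'et}}(Y,\F_p)$. The dimension of this space is the first Betti number of the dual graph of $Y$ plus the sum of the $p$-ranks of the normalized components. Dividing by $\#A$ gives the formula.
\end{proof}

\section{Existence of the limit}\label{sec:limit}

In \S\ref{sec:twisted} and \S\ref{sec:degeneracy}, we fix $C$ and blocks $B_1,\dots,B_c$ with $c\ge1$, and we put $S\Def\bigcup_jB_j$.

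\subsection{Twisted Frobenius maps}\label{sec:twisted}

Consider the connected compact torus
\[
\T\Def\Bigl\{w\in(\R/\Z)^S\Bigm|\sum_{x\in B_j}w_x=0\text{ for all }j\Bigr\}.
\]
Let $W\subset\T$ be the open subset on which no coordinate vanishes. It has full Haar measure, because $\#B_j\ge2$. We represent the coordinates of $w\in W$ by real numbers $0<w_x<1$, and we set $s(w)\Def\sum_xw_x$. This is a locally constant integer between $c$ and $\#S$. Let $W_1\subset W$ be the nonempty open subset on which $\sum_{x\in B_j}w_x=1$ for all $j$.

\begin{definition}
Let $f\ge0$. We call $w\in\T$ \textit{$f$-regular} if $p^fw\in W$. In this case $p^iw\in W$ for $0\le i\le f$. For such $w$ and for $L\in\Pic^{-s(w)}(C)$, we put
\[
D_f(w)\Def\sum_{x\in S}\lfloor p^fw_x\rfloor x,\qquad L_f\Def L^{p^f}(D_f(w)).
\]
We denote by $\Phi_{w,f}(L)\colon H^1(C,L)\to H^1(C,L_f)$ the map induced by the $p^f$-th power, and by $r(w,f)$ the maximum of its rank over all $L$.
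\end{definition}

The degree of $L_f$ is $-s(p^fw)$. The integer $r(w,f)$ depends only on $f$, $s(w)$ and $D_f(w)$, so it is locally constant on the open set of $f$-regular points. If $w$ is $(f+e)$-regular, then $D_{f+e}(w)=p^eD_f(w)+D_e(p^fw)$, and therefore
\begin{equation}\label{eq:cocycle}
\Phi_{w,f+e}(L)=\Phi_{p^fw,e}(L_f)\circ\Phi_{w,f}(L).
\end{equation}

\begin{lem}\label{lem:minimal}
\begin{enumerate}
\item We have $r(w,f)\ge\rho$ for every $f$ and every $f$-regular $w$.
\item There exist $f_0\ge1$ and a nonempty open set $O\subset\T$ of $f_0$-regular points such that $r(w,f_0)=\rho$ for all $w\in O$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $U$ be an open neighbourhood of $w$, consisting of $f$-regular points, on which $r(\,\cdot\,,f)$ is constant. Every nonempty open subset of $\T$ is mapped onto $\T$ by all sufficiently large powers of $p$. Applying this twice, we find $e\ge0$, $n>e+f$ and $w'\in W_1$ such that $p^ew'\in U$ and $p^nw'\in W_1$. Then $s(w')=c$ and $(n,D_n(w'))$ is balanced. By \eqref{eq:cocycle},
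\[
\rho\le r(w',n)\le r(p^ew',f)=r(w,f).
\]

(2) Let $(f_0,\sum_xd_xx)$ attain the minimum in \eqref{eq:rho}. Let $O$ be the set of points with coordinates $(d_x+w'_x)/p^{f_0}$, where $w'\in W_1$. This is an open subset of $W_1$, and $D_{f_0}(w)=\sum_xd_xx$ on it.
\end{proof}

\subsection{The degeneracy loci}\label{sec:degeneracy}

It is essential that the next bound is linear in $p^f$.

\begin{prop}\label{prop:count}
Suppose that $g\ge1$. There is a constant $\kappa$, depending only on $C$ and $S$, with the following property. For every $f$ and every $f$-regular $w$, each coset of $J[N]$ in $\Pic^{-s(w)}(C)$ contains at most $\kappa\,p^fN^{2g-2}$ bundles $L$ with $\rk\Phi_{w,f}(L)<r(w,f)$.
\end{prop}

\begin{proof}
Fix $x_0\in C(k)$, and let $\calP$ be the Poincar\'e bundle on $C\times J$ which is trivial on $\{x_0\}\times J$. For a line bundle $M$ of negative degree on $C$, the sheaf $E(M)\Def R^1\mathrm{pr}_{2*}(M\otimes\calP)$ is locally free and commutes with base change. For fixed $\deg M$, the bundles $E(M)$ are translates of each other. Hence there is an integer $a>0$ such that, whenever $-\#S\le\deg M<0$, both $E(M)\otimes\mathcal H$ and $E(M)^\vee\otimes\mathcal H$ are globally generated for some translate $\mathcal H$ of $\scrO_J(a\Theta)$.

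Put $q\Def p^f$. A prime will denote base change along the $q$-th power automorphism of $k$. The same integer $a$ works for $(C',J',\Theta')$. Let $\mathrm{Fr}\colon C\to C'$ be the relative Frobenius morphism of degree $q$, and let $V\Def\mathrm{Fr}^*\colon J'\to J$. Then $(\mathrm{Fr}\times1)^*\calP'\simeq(1\times V)^*\calP$. Under the principal polarizations, the dual of $V$ is the norm map, whose composite with $V$ is multiplication by $q$. Thus $V^*\Theta$ is numerically equivalent to $q\Theta'$.

Choose $L$ in the given coset. Pullback by $\mathrm{Fr}$, followed by the inclusion defined by $D_f(w)$, gives a map of vector bundles on $J'$,
\[
\psi\colon E(L)'\to V^*E(L_f).
\]
For $M\in J(k)$, the fibre of $\psi$ at $M'\in J'(k)$ is the linearization of $\Phi_{w,f}(L\otimes M)$. The map $M\mapsto M'$ is an isomorphism of groups. So $\psi$ has generic rank $r\Def r(w,f)$, and we have to count the points of $J'[N]$ at which its rank is smaller. We may assume that $r>0$.

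By the choice of $a$, the bundle $E(L)'$ is a quotient of a direct sum of copies of $\mathcal H_1^{-1}$, and $E(L_f)$ is a subbundle of a direct sum of copies of $\mathcal H_2$, where $\mathcal H_1\equiv a\Theta'$ and $\mathcal H_2\equiv a\Theta$. Composing $\psi$ with these two maps, we get a matrix of sections of $\mathcal H_1\otimes V^*\mathcal H_2$ which has the same rank as $\psi$ at every point. A nonzero $r\times r$ minor of this matrix defines an effective divisor $Z\equiv ra(1+q)\Theta'$ containing the degeneracy locus. By Lemma \ref{lem:torsion},
\[
\#(Z\cap J'[N])\le3^{g-1}g!\,ra(1+q)N^{2g-2}.
\]
As $r\le g+\#S$, this completes the proof.
\end{proof}

\subsection{Proof of the existence theorem}\label{sec:exist}

\begin{proof}[Proof of Theorem \ref{thm:key}]
The case $c=0$ is Raynaud's. Here $g\ge1$ and $H_N=J[N]$. Choose a divisor $Z\ni0$ outside of which Theorem \ref{thm:Raynaud} applies. If none of $L,L^p,\dots,L^{p^{t-1}}$ lies on $Z$, then $\gamma(\chi)=g-1$. By Lemma \ref{lem:torsion}, this excludes only $O(tN^{2g-2})$ of the $N^{2g}$ characters.

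Suppose now that $c\ge1$. Putting $w_x=d_x/N$, we identify $H_N$ with the set of pairs $(w,L)$, where $w\in\T[N]$ and $L$ runs over a coset of $J[N]$ depending on $w$. Let $w\in\T[N]\cap W$. As $p$ is prime to $N$, the point $w$ is $f$-regular for all $f$. Moreover $\deg L=-s(w)$, $p^tw=w$ and $D_t(w)=\sum_xd_xx$. Thus $L_t\simeq L$, and this isomorphism identifies $\Phi_{w,t}(L)$ with $\varphi_\chi$.

Let $\varepsilon>0$, and take $f_0$ and $O$ as in Lemma \ref{lem:minimal}(2). For $e\ge f_0$, consider the open set
\[
O_e\Def\{w\in W\mid p^iw\in O\text{ for some }0\le i\le e-f_0\}.
\]
Multiplication by $p$ is ergodic on $\T$, so we can fix $e$ such that $O_e$ has measure greater than $1-\varepsilon$. The subgroups $\T[N]$ become equidistributed in $\T$. Hence, for all large $t$, a proportion at least $1-\varepsilon$ of $\T[N]$ lies in $O_e$.

Let $t\ge e$ and $w\in\T[N]\cap O_e$. For $\chi=(w,L)$, write $\alpha\Def\Phi_{w,e}(L)$ and $\varphi\Def\varphi_\chi$. By \eqref{eq:cocycle},
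\[
\rk\alpha\le\rho,\qquad\Ker\alpha\subset\Ker\varphi,\qquad\rk(\alpha\circ\varphi)=\rk\Phi_{w,t+e}(L).
\]
Suppose that $\Phi_{w,t+e}(L)$ has its maximal rank $r(w,t+e)$. By Lemma \ref{lem:minimal}(1),
\[
\rho\le\rk(\alpha\circ\varphi)\le\rk\varphi\le\rk\alpha\le\rho.
\]
Therefore $\Ker\varphi=\Ker\alpha$, and so $\rk\varphi^2=\rk(\alpha\circ\varphi)=\rho=\rk\varphi$. This means that $\gamma(\chi)=\rho$.

If $g=0$, the supposition always holds, since $L$ is the only line bundle of its degree. If $g\ge1$, Proposition \ref{prop:count} shows that it fails for a proportion at most $\kappa p^{t+e}/N^2$ of the $N^{2g}$ bundles $L$ attached to $w$. This tends to $0$ as $t\to\infty$. As $\varepsilon$ was arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
We let $t\to\infty$ in Proposition \ref{prop:reduction}. A pointed stable curve has positive arithmetic genus or at least three marked points, so $\#(\Pi^{\ab}/N)\to\infty$. If $g_v=c_v=0$, then $H_N(v)$ is trivial and the term of $v$ equals $-1=\rho_v$. Otherwise $\#H_N(v)\ge N$. As the invariants $\gamma(\chi)$ are bounded, the term of $v$ then tends to $\rho_v$ by Theorem \ref{thm:key}.
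\end{proof}

\section{The value of the limit}\label{sec:value}

We keep the notation $C$, $B_1,\dots,B_c$ and $S$, with $c\ge1$. The maximum in \eqref{eq:rho} is a generic rank, so $\rho$ does not change under extensions of algebraically closed fields.

\subsection{Generic points}

\begin{prop}\label{prop:generic}
Suppose that $C$ is the base change of a curve $C_0$ over an algebraically closed subfield $k_0\subset k$, and that the tuple of points of $S$ lies over the generic point of $C_0^{\#S}$. Then $\rho=g+c-1$.
\end{prop}

\begin{proof}
Fix a balanced pair $(f,D)$ and put $q=p^f$. Keep the multiplicities of $D$ fixed, and let its points move in $C_0$, collisions being allowed. After linearization, the maps in \eqref{eq:rho} form a map between two vector bundles of rank $g+c-1$ on the irreducible variety $C_0^{\#S}\times\Pic^{-c}(C_0')$. It suffices to find one point at which this map is bijective.

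Move all the points of $B_j$ to a point $z_j$, where $z_1,\dots,z_c$ are distinct, and put $Z\Def\sum_jz_j$. Then $D$ becomes $(q-1)Z$. For $L=M(-Z)$ with $\deg M=0$, we obtain the Frobenius map
\[
H^1(M(-Z))\to H^1(M^q(-Z)).
\]
If $g=0$, this is the $q$-th power map on $H^0(\scrO_Z)/k_0$, which is bijective. If $g\ge1$ and $M$ is general, we use the exact sequence
\[
0\to H^0(M|_Z)\to H^1(M(-Z))\to H^1(M)\to0
\]
and its analogue for $M^q$. The map is clearly bijective on the first terms, and it is bijective on the last terms by Theorem \ref{thm:Raynaud}.
\end{proof}

\subsection{Residue operators}

Let $C=\PP^1$. For $P\subset S$, put $V_P\Def H^0(\PP^1,\Omega^1(P))$. Taking residues identifies $V_P$ with the space of vectors in $k^P$ whose sum is zero.

A nonzero rational function $u$ is a \textit{block unit} if its divisor is supported on $S$ and has degree zero on each block. We say that $u$ \textit{carries $P'$ to $P$} if it has no pole outside $P$ and vanishes on $P'\setminus P$. In this case $u\eta$ is regular outside $P$ for all $\eta\in V_{P'}$. We then define a linear map
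\[
R(u)\colon V_{P'}\to V_P
\]
by letting $R(u)\eta$ be the form which has the same residues as $u\eta$.

Let $\Car$ be the Cartier operator and $q=p^f$. Recall that $\Car^f(u^q\eta)=u\,\Car^f(\eta)$, that $\Res_z\Car^f(\eta)=(\Res_z\eta)^{1/q}$, and that $\Car^f$ maps $H^0(\Omega^1(qP))$ into $V_P$.

\begin{lem}\label{lem:residue}
\begin{enumerate}
\item Let $P_0\subset S$ contain exactly one point of each block. Then $\rho$ is the minimal rank of $R(u)\colon V_{P_0}\to V_{P_0}$, where $u$ runs over the block units with no pole outside $P_0$.
\item Let $F\subset k$ be a finite field and $P,P',P''\subset S\cap\PP^1(F)$. Let $u,u'\in F(x)$ be block units carrying $P'$ to $P$ and $P''$ to $P'$, respectively. If $q$ is a sufficiently large power of $\#F$, then $u^qu'$ carries $P''$ to $P$, and $R(u)R(u')=R(u^qu')$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A balanced pair $(f,D)$ can be written as $D=(q-1)P_0+\dv(u)$, where $u$ is a block unit with no pole outside $P_0$. Every such $u$ arises in this way for large $f$. Take $L=\scrO(-P_0)$. By Serre duality, the transpose of the map in \eqref{eq:rho} is
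\[
\Car^f\colon H^0(\Omega^1(qP_0-D))=uV_{P_0}\to V_{P_0}.
\]
The residues of $\Car^f(u\eta)$ are the $q$-th roots of those of $R(u)\eta$. Hence this map has the same rank as $R(u)$.

(2) Outside $P$, the function $u'$ can have poles only on $P'\setminus P$, where $u$ vanishes. This gives the first assertion. It suffices to check the second on $F$-rational forms $\eta\in V_{P''}$. All residues which occur then lie in $F$, so $\Car^f$ does not change them. For large $q$ we thus have $R(u')\eta=\Car^f(u'\eta)$, and $u\,\Car^f(u'\eta)=\Car^f(u^qu'\eta)$ has the same residues as $u^qu'\eta$.
\end{proof}

Suppose that every block has two elements. Choose a coordinate $x$ such that $B_1=\{0,\infty\}$, and write $B_j=\{x_j,y_j\}$ for $j\ge2$. For $a\in\Z_{\ge0}^c$, put
\[
u_a\Def x^{a_1}\prod_{j=2}^c\Bigl(\frac{x-y_j}{x-x_j}\Bigr)^{a_j}.
\]
The matrices in Theorem \ref{thm:main2} are
\begin{equation}\label{eq:matrices}
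\Bigl(\Res_{x_i}\frac{u_a\,dx}{x-x_j}\Bigr)_{2\le i,j\le c},\qquad a\in\{0,\dots,p-1\}^c.
\end{equation}

\begin{prop}\label{prop:pairs}
With the above notation, and for any $k$, we have $\rho=c-1$ if and only if all the matrices \eqref{eq:matrices} are invertible.
\end{prop}

\begin{proof}
Take $P_0=\{\infty,x_2,\dots,x_c\}$. Up to constants, the block units with no pole outside $P_0$ are the $u_a$, and \eqref{eq:matrices} is the matrix of $R(u_a)$. So the condition is necessary by Lemma \ref{lem:residue}(1).

Conversely, write any $a\in\Z_{\ge0}^c$ as $\sum_{i<f}p^ia^{(i)}$ with $a^{(i)}\in\{0,\dots,p-1\}^c$. Then $\eta\mapsto\Car^f(u_a\eta)$ is the composite of the semilinear endomorphisms $\eta\mapsto\Car(u_{a^{(i)}}\eta)$ of $V_{P_0}$. These are bijective by assumption, hence so is $R(u_a)$.
\end{proof}

\subsection{Rational components over $\overline{\F}_p$}\label{sec:Fpbar}

Let $k=\overline{\F}_p$ and $C=\PP^1$. For each $j\ge2$, choose distinct points $x_j,y_j\in B_j$. We consider two situations.
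\begin{enumerate}
\item[(A)] $c\ge2$ and $\#B_1\ge3$. We choose the coordinate so that $0,1,\infty\in B_1$, and we put $x_1\Def1$, $y_1\Def0$ and $I\Def\{1,\dots,c\}$.
\item[(B)] $c\ge3$ and every block has two elements. We choose the coordinate so that $B_1=\{0,\infty\}$ and $x_2=1$, and we put $I\Def\{2,\dots,c\}$.
\end{enumerate}
In both situations, let $F$ be the finite field generated by the $x_i$ and $y_i$ for $i\in I$, and put $P\Def\{\infty\}\cup\{x_i\mid i\in I\}$. The residues $r_i$ at the points $x_i$ identify the $F$-rational forms in $V_P$ with $F^I$.

Let $\Sigma\subset\mathrm{End}(F^I)$ be the set of the operators $R(u)$, where $u\in F(x)$ is a block unit with no pole outside $P$. It is a monoid by Lemma \ref{lem:residue}(2). As $F$ is finite, $G\Def\Sigma\cap\mathrm{GL}(F^I)$ is a group.

\begin{prop}\label{prop:SL}
The group $G$ contains $\mathrm{SL}(F^I)$.
\end{prop}

\begin{proof}
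We first exhibit three kinds of elements of $G$. Put $v_i\Def(x-y_i)/(x-x_i)$ for $i\in I$.
\begin{enumerate}
\item[(i)] The operator $\Delta\Def R(x)$ is the diagonal matrix with the nonzero entries $x_i$.

\item[(ii)] As $v_i(\infty)=1$, the operator $T_i\Def R(v_i)$ preserves the residue at $\infty$. By the residue theorem, it is given by
\[
r_l\mapsto v_i(x_l)r_l\quad(l\ne i),\qquad r_i\mapsto r_i+\sum_{l\ne i}(1-v_i(x_l))r_l.
\]
Here $v_i(x_l)\ne0,1$. So $T_i$ is invertible, it is diagonal outside its $i$-th row, and no entry of that row vanishes.

\item[(iii)] Let $j\ge2$ and $n\Def\#F-1$. Let $P_j$ be obtained from $P$ by replacing $x_j$ with $y_j$. Then $v_j^{-n}$ carries $P$ to $P_j$ and takes the value $1$ on $P\cap P_j$. Hence $R(v_j^{-n})$ moves the residue at $x_j$ to $y_j$ and keeps the other residues, while $R(v_j^n)\colon V_{P_j}\to V_P$ moves it back. By Lemma \ref{lem:residue}(2),
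\[
\Delta_j\Def R(v_j^n)\circ R(x)|_{V_{P_j}}\circ R(v_j^{-n})\circ\Delta^{-1}
\]
lies in $G$. It multiplies $r_j$ by $\theta_j\Def y_j/x_j\ne0,1$ and fixes the other coordinates.
\end{enumerate}

For $i\ne l$, let $E_{il}(\alpha)$ be the elementary matrix which adds $\alpha r_l$ to $r_i$, and consider the additive group
\[
A_{il}\Def\{\alpha\in F\mid E_{il}(\alpha)\in G\}.
\]
It suffices to prove that $A_{il}=F$ for all $i\ne l$.

Let us show that $A_{il}\ne0$. Let $U_i$ be the additive group of vectors $\phi\in F^{I\setminus\{i\}}$ such that $\prod_hE_{ih}(\phi_h)\in G$. Choose $j\in\{i,l\}$ with $j\ge2$. The matrices $T_i$ and $\Delta_jT_i\Delta_j^{-1}$ differ only in the off-diagonal entries of the $i$-th row, and they do differ in the entry $(i,l)$. Hence $T_i^{-1}\Delta_jT_i\Delta_j^{-1}$ gives an element $\phi\in U_i$ with $\phi_l\ne0$.

Next let $h\ge2$ with $h\ne i$. Conjugation by $\Delta_h^{-1}$ shows that $U_i$ is stable under the operator $\sigma_h$ which multiplies $\phi_h$ by $\theta_h$ and fixes the other coordinates. So $U_i$ is stable under $(\sigma_h-1)^{\#F-1}$, which is the projection onto the $h$-th coordinate. If $1\in I\setminus\{i\}$, then the projection onto the first coordinate is the identity minus the other projections, and it also preserves $U_i$. Therefore $\phi_l\in A_{il}$, and $A_{il}\ne0$.

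It remains to show that the subfield $F_{il}\Def\{\lambda\in F\mid\lambda A_{il}\subset A_{il}\}$ is equal to $F$. Conjugation by $\Delta$ and by the $\Delta_j$ shows that $F_{il}$ contains $x_i/x_l$, and contains $\theta_j$ for every $j\in\{i,l\}$ with $j\ge2$. As one of the $x_h$ equals $1$, these elements, taken for all pairs $(i,l)$, generate $F$. If $\#I=2$, we are done.

Suppose that $\#I\ge3$. For distinct $i,h,l$, the relation
\[
[E_{ih}(\alpha),E_{hl}(\alpha')]=E_{il}(\alpha\alpha')
\]
gives $A_{ih}A_{hl}\subset A_{il}$. As these groups are finite and nonzero, they all have the same cardinality. Hence $A_{il}=\alpha A_{hl}=A_{ih}\alpha'$ for any nonzero $\alpha\in A_{ih}$ and $\alpha'\in A_{hl}$. Thus $F_{il}=F_{hl}=F_{ih}$. So all the fields $F_{il}$ coincide, and therefore they are equal to $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
We first observe that, in situations (A) and (B), the monoid $\Sigma$ contains $0$ as soon as it contains a singular element $Z$. Indeed, let $Y\in\Sigma$ have minimal rank, and suppose that $Y\ne0$. As $\#I\ge2$, Proposition \ref{prop:SL} provides an element $\tau\in G$ which sends a nonzero vector in the image of $Y$ into $\Ker Z$. Then $\rk(Z\tau Y)<\rk Y$, a contradiction.

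Suppose that some block has at least three elements, so that we may assume (A). The operator $R(x-1)\in\Sigma$ is diagonal with first entry zero. Hence $R(u)=0$ on $V_P$ for some block unit $u\in F(x)$ with no pole outside $P$. Put $P_0\Def P\setminus\{1\}$. Lemma \ref{lem:residue}, applied to the composite
\[
V_{P_0}\xrightarrow{R(1)}V_P\xrightarrow{R(u)}V_P\xrightarrow{R(x-1)}V_{P_0},
\]
gives $\rho=0$.

Suppose next that every block has two elements. By Proposition \ref{prop:pairs}, we only have to show that $\rho<c-1$ implies $\rho=0$. This is obvious for $c=2$. For $c\ge3$ we are in situation (B). Here $P$ contains exactly one point of each block, and every block unit is a constant multiple of an element of $F(x)$. By Lemma \ref{lem:residue}(1), $\rho$ is the minimal rank of an element of $\Sigma$. The observation above now completes the proof.
\end{proof}

\subsection{Dependence on the moduli}\label{sec:ex}

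\begin{proof}[Proof of Corollary \ref{cor:main}]
We always have $\rho_v\le g_v+c_v-1$. For the given rational component, Theorem \ref{thm:main2} gives $\rho_v=0<c_v-1$. The inequality therefore follows from Theorem \ref{thm:main1}. Now extend the field, replace the points of each $S_v$ by generic points of $C_v$, and glue the components as before. By Proposition \ref{prop:generic}, the resulting curve has $\rho_v=g_v+c_v-1$ for all $v$.
\end{proof}

\begin{ex}
\begin{enumerate}
\item A nodal cubic with three marked points has $\beta=0$. Its normalization has two blocks, namely the two branches of the node and the three marked points. So $\Avr_p=1$ for generic marked points, while $\Avr_p=0$ at every $\overline{\F}_p$-point of this stratum of $\overline{\mathcal M}_{1,3}$.

\item Let $\lambda\in k\setminus\{0,1\}$, and let $X_\lambda$ be the stable curve of genus two obtained from $\PP^1$ by identifying $0$ with $\infty$ and $1$ with $\lambda$. The matrices \eqref{eq:matrices} are the scalars
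\[
\Res_{x=1}\frac{x^a(x-\lambda)^b\,dx}{(x-1)^{b+1}}=\sum_i\binom ai\binom bi(1-\lambda)^i,\qquad0\le a,b<p.
\]
Hence $\Avr_p(X_\lambda)=0$ if $\lambda$ is one of the finitely many roots of these polynomials, and $\Avr_p(X_\lambda)=1$ otherwise. For odd $p$, the case $a=b=1$ shows that $\Avr_p(X_2)=0$.
\end{enumerate}
\end{ex}

Finally, we show that the drop of $\rho$ is not confined to rational components.

\begin{ex}\label{ex:genus}
Let $p$ be odd, and let $C$ be the smooth plane curve $x^{p+1}+y^{p+1}=1$, of genus $g=p(p-1)/2$. Choose $m>0$ with $m\equiv1\pmod p$ and $m\equiv0\pmod{p-1}$, and put $h\Def1/(x^m-\lambda)$ for a general $\lambda\in k$. The polar divisor $D$ of $h$ is reduced of degree $n=m(p+1)$. Divide its support into $c=n/(p-1)$ blocks of $p-1$ points each, so that $(1,D)$ is balanced.

All ramification indices of $h$ are congruent to $1$ modulo $p$. Hence $\dv(dh)=pE-2D$ for an effective divisor $E$ disjoint from $D$. Near a point of multiplicity $e$ in $E$, the function $h$ is the sum of a $p$-th power and a function vanishing to order $pe+1$. Therefore $a\mapsto a^ph$, taken modulo $p$-th powers, defines an injection
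\[
\scrO_C(E)\hookrightarrow\mathcal B\Def\mathrm{Fr}_*\scrO_C(D)/\scrO_C,
\]
where $\mathrm{Fr}$ now denotes the absolute Frobenius morphism. For $L\in\Pic^{-c}(C)$, the kernel of $H^1(C,L)\to H^1(C,L^p(D))$ is $H^0(C,\mathcal B\otimes L)$, which contains $H^0(C,L(E))$. On the other hand,
\[
\deg L(E)=\frac{2g-2}{p}+\frac{(p-2)n}{p(p-1)}
\]
is at least $g$ for large $m$. The kernel is then nonzero for every $L$, and so $\rho<g+c-1$.
\end{ex}

\end{document}
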